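\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}
\title{The Conductivity of Dilute Electrolytes:\\ The Logarithmic Correction to Onsager's Limiting Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Abstract}. We consider Brownian ions of arbitrary valences with Coulomb and hydrodynamic interactions in three dimensions, and determine their conductivity at low concentration $c$ up to a relative error of order $c$, uniformly in the volume. This identifies the coefficient of the term $c\log c$ in the Fuoss--Onsager conductance equation, for which the formal theories give conflicting values.
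\end{abstract}

\section{Introduction and Main Results}

The molar conductivity $\Lambda$ of an electrolyte approaches its value at infinite dilution like the square root of the concentration $c$. Debye and H\"uckel \cite{DH} and Onsager \cite{O} explained this law by two effects: the screening cloud of a moving ion lags behind it (relaxation), and the cloud drags the solvent in the opposite direction (electrophoresis). The theory was extended to mixtures in \cite{OF}. Measurements are usually analyzed with the refined equation
\begin{align}\label{eq:FO}
\Lambda=\Lambda_0-S\sqrt c+E\,c\log c+O(c),
\end{align}
going back to Pitts \cite{Pi} and to Fuoss and Onsager \cite{FO}, in which $S$ and $E$ are predicted to be independent of the short-range forces between the ions. While there is agreement on $S$, the value of $E$ depends on the approximations made. For a symmetric salt it was found to be of the form $E_1\Lambda_0-E_2$ in \cite{FO}, and this was later revised to $E_1\Lambda_0-2E_2$, see \cite{CO}. Formulas for asymmetric salts and for mixtures were proposed in \cite{MC,CO,LW}. In this paper we derive Eq.~\eqref{eq:FO} from a system of interacting particles and compute $E$ for an arbitrary mixture.

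We use units in which the thermal energy, the dielectric constant and the size of the ions equal one. The ions move on the torus $\T:=(\mathbb R/L\mathbb Z)^3$ and belong to finitely many species $\alpha$, with charges $q_\alpha\neq0$ of both signs and diffusion constants $D_\alpha$. An ion is a pair $a=(x_a,\alpha)$, and we write $q_a:=q_\alpha$ and $D_a:=D_\alpha$. It interacts with an ion $b=(x_b,\beta)$ via
\begin{align}\label{eq:V}
V(a,b):=q_\alpha q_\beta\, v(x_a-x_b)+u_{\alpha\beta}(x_a-x_b),
\end{align}
where $v:=4\pi P^{-1}\delta_0$ and $P:=(L^{-2}-\Delta)(1-\Delta)$. The term $L^{-2}$ serves to regularize the zero mode, and as $L\to\infty$ the function $v$ converges to the regularized Coulomb potential $(1-e^{-|x|})/|x|$. The short-range potentials $u_{\alpha\beta}=u_{\beta\alpha}\geq0$ are smooth, radial and compactly supported, with $u_{\alpha\alpha}(0)>0$. Let $H(\omega)$ be the sum of $V$ over the pairs in a configuration $\omega$. We denote by $\E$ the expectation in the grand-canonical Gibbs measure with activities $z_\alpha$, and by $n_\alpha$ the resulting densities.

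The solvent has viscosity $\eta\in(0,\infty]$. It enters through the mobility matrix $M$, whose $3\times3$ blocks are $M_{aa}:=D_a$ and $M_{ab}:=\cO(x_a-x_b)$ for $a\neq b$. Here $\cO$ is the regularized Oseen tensor
\begin{align}\label{eq:O}
\widehat{\cO}(k):=\tau\,\widehat v(k)\Big(1-\frac{k\otimes k}{|k|^2}\Big),\qquad \widehat\cO(0):=0,\qquad \tau:=\frac1{4\pi\eta},
\end{align}
with the convention $f(x)=L^{-3}\sum_k\widehat f(k)e^{ik\cdot x}$. We assume $D_\alpha>(6\pi\eta)^{-1}=\lim_{L\to\infty}\cO(0)$, which makes $M$ uniformly positive for large $L$. For given particle numbers, the ions perform the reversible diffusion generated by $e^{H}\nabla\cdot e^{-H}M\nabla$. Their conductivity is the limit as $t\to\infty$ of $(6tL^3)^{-1}$ times the mean square of the charge displacement $\sum_aq_a(x_a(t)-x_a(0))$, and we let $\sigma$ be its average over the particle numbers. By the standard variational formula for periodic diffusions, see e.g. \cite{KLO},
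\begin{align}\label{eq:var}
\sigma=\frac1{3L^3}\sum_{e}\,\inf_G\,\E\big\langle qe+\nabla G,\,M(qe+\nabla G)\big\rangle .
\end{align}
Here $e$ runs over the three coordinate vectors, $qe:=(q_ae)_{a\in\omega}$, and the infimum is taken over $C^1$ functions of the positions, separately for each choice of particle numbers. Eq.~\eqref{eq:var} is the only property of the dynamics that we use.

To state the result, let $\kappa^2:=4\pi\sum_\alpha n_\alpha q_\alpha^2$ define the inverse Debye length, put $t_\alpha:=4\pi n_\alpha q_\alpha^2/\kappa^2$, and introduce
\begin{align}\label{eq:C}
(\sC f)_\alpha:=\sum_\beta t_\beta\frac{D_\beta(f_\alpha+f_\beta)}{D_\alpha+D_\beta},\qquad Q_{\alpha\beta}:=q_\alpha q_\beta,\qquad d_{\alpha\beta}:=\frac{D_\alpha q_\alpha-D_\beta q_\beta}{D_\alpha+D_\beta}.
\end{align}
The matrix $\sC$ is that of Onsager and Fuoss \cite{OF}, and its eigenvalues lie in $(0,1]$. We define
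\begin{align*}
\sigma_0&:=\sum_\alpha n_\alpha q_\alpha^2D_\alpha,\qquad
\sigma_1:=\sum_\alpha n_\alpha q_\alpha^2\Big(\frac{D_\alpha q_\alpha}{3}\big[(1-\sqrt\sC)q\big]_\alpha+\frac1{6\pi\eta}\Big),\\
\sigma_2&:=\frac\pi3\sum_{\alpha,\beta}n_\alpha n_\beta Q_{\alpha\beta}^2\Big((D_\alpha+D_\beta)Q_{\alpha\beta}d_{\alpha\beta}^2+\frac{4Q_{\alpha\beta}+2(q_\alpha-q_\beta)d_{\alpha\beta}-d_{\alpha\beta}^2}{4\pi\eta}\Big).
\end{align*}

\begin{theorem}\label{thm:main}
Given $K_0\geq1$, there exist constants $C,\eps_0>0$ with the following property. Assume that $\sum_\alpha z_\alpha q_\alpha=0$ and $\max_\alpha z_\alpha\leq K_0\min_\alpha z_\alpha$, and that $\eps:=(4\pi\sum_\alpha z_\alpha q_\alpha^2)^{1/2}\leq\eps_0$. Then, for all $L\geq\eps^{-2}$, we have $|n_\alpha/z_\alpha-1|\leq C\eps$, $|\sum_\alpha n_\alpha q_\alpha|\leq CL^{-2}$ and
\begin{align}\label{eq:main}
\Big|\,\sigma-\sigma_0+\sigma_1\kappa-\sigma_2\log\frac1\kappa\,\Big|\leq C\kappa^4 .
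\end{align}
\end{theorem}

Since $\kappa^2$ is proportional to $c$ and the constants do not depend on $L$, Eq.~\eqref{eq:main} proves Eq.~\eqref{eq:FO} in the thermodynamic limit, with $S$ and $E$ independent of the potentials $u_{\alpha\beta}$. The term $\sigma_1\kappa$ is the limiting law of \cite{O,OF}. For a symmetric salt with charges $\pm q$ and densities $n$, let $g:=\kappa q^2$ be the ratio of the Bjerrum length to the Debye length and $\sigma_{\rm el}:=nq^2\kappa/(3\pi\eta)$. Then
\begin{align}\label{eq:sym}
\sigma=\sigma_0\Big(1-\frac{2-\sqrt2}{6}\,g+\frac{g^2}{24}\log n\Big)-\sigma_{\rm el}\Big(1+\frac{3g}{32}\log n\Big)+O(n^2).
\end{align}
The coefficient $\frac1{24}$ confirms the constant $E_1$ of \cite{FO}. In place of $\frac3{32}$, the two versions of the formal theory have $\frac1{16}$ and $\frac18$. In their notation, the value for the model \eqref{eq:V}--\eqref{eq:O} is therefore
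\[
E=E_1\Lambda_0-\tfrac32E_2 .
\]
The discrepancy can be read off from $\sigma_2$. Omitting the term $-d_{\alpha\beta}^2$, which describes the hydrodynamic coupling of the relaxation forces on two ions with each other, gives $\frac18$. If one also halves the cross term $2(q_\alpha-q_\beta)d_{\alpha\beta}$, one obtains $\frac1{16}$. Hydrodynamic corrections to the relaxation effect have been studied formally by Ebeling, Feistel, Kelbg and S\"andig \cite{EFKS}, and we make no claim that the value $\frac32$ is absent from the formal literature. We also stress that our ions have soft cores. The hard spheres of \cite{FO} are not covered by Theorem \ref{thm:main}.

The derivations quoted above truncate the hierarchy of correlation functions. More recent ones linearize a fluctuating field equation \cite{DD,Do,Av} or close the pair equation self-consistently \cite{BK}. We know of no published derivation with controlled errors, even of the square root term. The equilibrium theory is better understood: Debye screening was proved by cluster expansions in \cite{BF,Im}, and the Debye--H\"uckel limit for charge-symmetric systems in \cite{Ke}. The equilibrium estimates that we need are proved here by a direct argument, which uses neither charge symmetry nor a cluster expansion, see Proposition \ref{prop:conc} and Lemma \ref{lem:lin}.

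\medskip
\textbf{Proof strategy of Theorem \ref{thm:main}.} Every function $G$ in Eq.~\eqref{eq:var} gives an upper bound on $\sigma$. Lower bounds come from flows $J$ that preserve the Gibbs measure, and the gap between the two bounds is the squared distance of $J$ from $M(qe+\nabla G)$. Because the gap is quadratic, a pair $(G,J)$ that is correct to first order in the fluctuations of the field already determines $\sigma$ to the precision of Eq.~\eqref{eq:main}.

For $G$ we take the solution of the linearized problem of Onsager and Fuoss, cut off at a scale beyond the Debye length. The corresponding linearized flow does not preserve the Gibbs measure, and the resulting error cannot be estimated in the absence of a spectral gap. We avoid it altogether by multiplying the velocity of one ion, or of two ions, by the inverse of their Boltzmann factor. The flow obtained in this way preserves the measure exactly. For a single ion this is related to the familiar device of freezing all other particles \cite{Sp,Os}. The two-ion part is what makes the lower bound sharp.

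It remains to evaluate the upper bound, which requires second and third moments of linear statistics. We obtain these by integration by parts on configuration space, once we know that the electrostatic potential is small in a strong sense. For this purpose we subtract from the potential an explicit random term, in the spirit of \cite{DPD}, and use that the remainder solves a monotone equation of Poisson--Boltzmann type. The logarithm in Eq.~\eqref{eq:main} arises from the third moments, at distances between the ion size and the Debye length.

\medskip
\textbf{Outline.} In Section \ref{sec:conc} we show that the potential is small, and in Section \ref{sec:stat} we deduce the required moment estimates. Section \ref{sec:flow} contains the construction of $G$ and $J$. The solvent flow generated by the forces $\nabla G$ is analyzed in Section \ref{sec:hydro}. With these results at hand we prove Theorem \ref{thm:main} in Section \ref{sec:proof}. An a priori bound on exponential moments, which is used throughout, is proved in Section \ref{sec:exp}, and Appendix \ref{app} collects properties of the integral kernels.

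\section{Concentration of the Electrostatic Potential}\label{sec:conc}

The goal of this section is to show that the potential is of order $\sqrt\eps$, apart from the contribution of nearby ions. From now on we work under the assumptions of Theorem \ref{thm:main}, so that $z_\alpha\asymp\eps^2$. Implicit constants may depend on the fixed parameters of the model, on $K_0$ and on exponents such as $p$ and $\lambda$, but never on $\eps$, $L$ or a position. We write $\|Z\|_p:=(\E|Z|^p)^{1/p}$ for random variables, and $Z=O_*(t)$ if $\|Z\|_p\lesssim t$ for every $p<\infty$. For fixed $L$ all random variables below have finite moments, since $V$ is bounded and $H$ is bounded from below by a multiple of the particle number.

For a function $f$ of one ion, let
\[
\nu(f):=\sum_\alpha z_\alpha\int_\T f(x,\alpha)\dd x,\qquad N(f):=\sum_{a\in\omega}f(a),\qquad \xi(f):=N(f)-\nu(f).
\]
Functions on $\T$, and the charge $q$, are regarded as functions of $a$ in the obvious way. The electrostatic potential is $\Phi(x):=N(qv(\cdot-x))=\xi(qv(\cdot-x))$, and the energy needed to add an ion $a$ to $\omega$ is
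\[
W(a):=\sum_{b\in\omega}V(a,b)=q_a\Phi(x_a)+U(a),
\]
where $U\geq0$ is the contribution of the $u_{\alpha\beta}$. Let $N_s(x)$ be the number of ions within distance $s$ of $x$, and let $Y_m:=4\pi(P+m^2)^{-1}\delta_0$ and $Y:=Y_\eps$. With $|x|$ denoting the distance to the origin in $\T$, we define the weights
\[
w(x):=(1+|x|)^{-1},\qquad w_\eps(x):=w(x)(1+\eps|x|)^{-8}.
\]
By Lemma \ref{lem:Y} we have $|V(a,b)|\lesssim w(x_a-x_b)$ and $0<Y\lesssim w_\eps$. We will frequently use the elementary bounds
\begin{align}\label{eq:int}
\nu(w_\eps)\lesssim1,\qquad \nu\big(w_\eps\,w(\cdot-y)\big)\lesssim\min\{\eps,w(y)\},\qquad \nu\big(w^2\,w(\cdot-y)^2\big)\lesssim\eps^2w(y).
\end{align}

Our main tool is the Georgii--Nguyen--Zessin identity \cite{NZ}, which in a finite volume is immediate from the definition of the Gibbs measure:
\begin{align}\label{eq:GNZ}
\E\sum_{a\in\omega}g(a,\omega\setminus a)=\int\E\big[g(a,\omega)e^{-W(a)}\big]\dd\nu(a).
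\end{align}
In terms of $\delta(g):=\sum_{a\in\omega}g(a,\omega\setminus a)-\nu(ge^{-W})$ and $\cD_aF(\omega):=F(\omega\cup a)-F(\omega)$, it yields the integration by parts formula
\begin{align}\label{eq:ibp}
\E[\delta(g)F]=\int\E\big[g(a)e^{-W(a)}\,\cD_aF\big]\dd\nu(a).
\end{align}

Screening enters through the following identity. For deterministic $f$, let $\langle qf\rangle:=\sum_\beta z_\beta q_\beta f(\cdot,\beta)$ and
\[
\widetilde f:=f-q\,Y*\langle qf\rangle,\qquad r(a):=e^{-W(a)}-1+q_a\Phi(x_a).
\]
The resolvent identity $v-Y=\frac{\eps^2}{4\pi}Y*v$ gives $\widetilde{qv}=qY$ and $f=\widetilde f+q\,v*\langle q\widetilde f\rangle$. Hence $\nu(\widetilde fq\Phi)=N(f-\widetilde f)$. Since also $\nu(\widetilde f)=\nu(f)$ by $\sum_\alpha z_\alpha q_\alpha=0$, we obtain
\begin{align}\label{eq:master}
\xi(f)=\delta(\widetilde f)+\nu(\widetilde f\,r).
\end{align}

The following a priori bound will be proved in Section \ref{sec:exp}.

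\begin{prop}\label{prop:exp}
For every $\lambda>0$ we have $\E e^{\lambda|\Phi(x)|}\lesssim1$ and $\E e^{\lambda U(a)}\lesssim1$.
\end{prop}

In particular $e^{\pm W(a)}=O_*(1)$. Iterating Eq.~\eqref{eq:GNZ}, the $j$-point correlation functions are therefore bounded by $C_j\eps^{2j}$, which gives $N(f)=O_*(\nu(f)+\sup f)$ for $f\geq0$. More generally, if $Z(a,\omega)=O_*(1)$, then
\begin{align}\label{eq:sum}
\sum_{a\in\omega}f(a)Z(a,\omega\setminus a)=O_*\big(\nu(f)+\sup f\big).
\end{align}
To see this, bound the $p$-th power of the sum by $N(f)^{p-1}\sum_af(a)|Z(a,\omega\setminus a)|^p$ and apply Eq.~\eqref{eq:GNZ} and H\"older's inequality.

\begin{prop}\label{prop:conc}
Let $\ell:=\eps^{-1/2}$ and $\cN(x):=\sum_{a\in\omega,\,|x_a-x|\leq\ell}w(x_a-x)$. Then
\[
|\Phi(x)|\lesssim\cN(x)+O_*(\sqrt\eps).
\]
\end{prop}

\begin{proof}
By Eq.~\eqref{eq:master} we have $\Phi=\Gamma+\Psi$, with $\Gamma(x):=\delta(qY(\cdot-x))$ and $\Psi(x):=\nu(qY(\cdot-x)r)$. We evaluate all fields at the origin, and $p\geq4$ denotes an even integer.

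We start with $\Gamma$. For $g:=qY\mathbf 1_{|x|>\ell}$, Eq.~\eqref{eq:int} gives
\[
\cD_a\delta(g)=g(a)+\nu\big(ge^{-W}(1-e^{-V(a,\cdot)})\big)=O_*\big(\min\{w(x_a),\sqrt\eps\}\big).
\]
Applying Eq.~\eqref{eq:ibp} with $F=\delta(g)^{p-1}$ yields
\[
\|\delta(g)\|_p^p\lesssim\nu(w_\eps w)\big(\|\delta(g)\|_p^{p-2}+\eps^{(p-2)/2}\big),
\]
and hence $\delta(g)=O_*(\sqrt\eps)$. The remaining part of $\Gamma$ is bounded by $C\cN+O_*(\eps^2\ell^2)$. Consequently
\begin{align}\label{eq:Gamma}
|\Gamma|+U\lesssim\cN+O_*(\sqrt\eps).
\end{align}

We turn to $\Psi$. Since $r=O_*(1)$, the $L^1$ bounds in Lemma \ref{lem:Y} give $\nabla\Psi=O_*(\eps)$ and $\Delta\Psi=O_*(\eps^2)$. Since $\cD_ar(b)=O_*(w(x_a-x_b))$, we also have $\cD_a\Psi=O_*(\eps)$. By translation invariance we may integrate by parts under the expectation. Dropping non-negative terms, we find
\begin{align}\label{eq:mono}
\E[\Psi^{p-1}P\Psi]\geq(p-1)(p-2)\,\E\big[\Psi^{p-3}|\nabla\Psi|^2\Delta\Psi\big]\gtrsim-\eps^4\|\Psi\|_p^{p-3}.
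\end{align}
On the other hand, $\Psi$ solves the equation
\[
P\Psi=4\pi\sum_\alpha z_\alpha q_\alpha e^{-W(\cdot,\alpha)}+\eps^2\Gamma .
\]
We have $\sum_\alpha z_\alpha q_\alpha e^{-q_\alpha\Phi}=-\gamma\Phi$ with $\gamma:=\int_0^1\sum_\alpha z_\alpha q_\alpha^2e^{-tq_\alpha\Phi}\dd t$. Since both signs of charge occur, $\eps^2\lesssim\gamma\lesssim\eps^2e^{C|\Phi|}$. Using $\Phi=\Psi+\Gamma$, $1-e^{-U}\leq U$ and Eq.~\eqref{eq:Gamma}, we obtain
\[
\eps^{-2}\Psi^{p-1}P\Psi\leq-c\Psi^p+Ce^{C|\Phi|}|\Psi|^{p-1}\big(\cN+O_*(\sqrt\eps)\big)
\]
for some $c>0$. By Eq.~\eqref{eq:GNZ} and H\"older's inequality,
\[
\E\big[e^{C|\Phi|}|\Psi|^{p-1}\cN\big]\lesssim\int_{|x_a|\leq\ell}w(x_a)\,\|\Psi+\cD_a\Psi\|_p^{p-1}\dd\nu(a)\lesssim\eps\,(\|\Psi\|_p+\eps)^{p-1}.
\]
Together with Eq.~\eqref{eq:mono}, this shows that $y:=\|\Psi\|_p$ satisfies
\[
y^p\lesssim\eps^2y^{p-3}+\sqrt\eps\,y^{p-1}+\eps(y+\eps)^{p-1}.
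\]
Hence $y\lesssim\sqrt\eps$.
\end{proof}

An ion at distance of order one occurs with probability of order $\eps^2$ and contributes an amount of order one to $\Phi$. The following classes keep track of this effect.

\begin{defi}
For $j\in\{1,2,3,4\}$ we write $Z\in\cS_j$ if $\E|Z|^p\lesssim\eps^2$ for all $p\geq4/j$.
\end{defi}

If $Z\in\cS_j$, then $\E|Z|\lesssim\eps^{j/2}$. The classes are nested, they are stable under averaging, and $O_*(\eps^{j/2})\subset\cS_j$. By H\"older's inequality, $\cS_i\cS_j\subset\cS_{\min\{i+j,4\}}$. Moreover, $Z\in\cS_1$ and $\|Z\|_2\lesssim\eps$ together imply $Z\in\cS_2$.

\begin{cor}\label{cor:S}
The variables $\Phi(x)$ and $e^{\pm W(a)}-1$ belong to $\cS_1$, and
\begin{align}\label{eq:taylor}
e^{\pm W(a)}-1\mp q_a\Phi(x_a)\in\cS_2,\qquad r(a)-\tfrac12q_a^2\Phi(x_a)^2\in\cS_3 .
\end{align}
Furthermore, for deterministic $f$,
\begin{align}\label{eq:fr}
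\nu(fr)=O_*\big(\eps\,\nu(|f|)+\eps^{3/2}\sup|f|\big).
\end{align}
\end{cor}

\begin{proof}
We have $N_\ell=O_*(1)$, since $\eps^2\ell^3\leq1$, and $\cN(0)^p\leq N_\ell(0)^{p-1}N(w^p)$. For $p\geq4$, Eq.~\eqref{eq:GNZ} therefore gives $\E[\cN^pe^{\lambda|\Phi|}]\lesssim\nu(w^p)\lesssim\eps^2$. By Proposition \ref{prop:conc} it follows that $|\Phi|e^{\lambda|\Phi|}\in\cS_1$ for every $\lambda$. In the same way, $\E[U^pe^{\lambda U}]\lesssim\eps^2$ for $p\geq1$, so that $e^{\pm U}-1\in\cS_4$. The first statements now follow by Taylor expansion.

For Eq.~\eqref{eq:fr} we use
\[
|r(b)|\lesssim e^{C|\Phi(x_b)|}\big(\Phi(x_b)^2+U(b)\big)\lesssim O_*(\eps)+e^{C|\Phi(x_b)|}N_\ell(x_b)\sum_{a\in\omega,\,|x_a-x_b|\leq\ell}w(x_a-x_b)^2 .
\]
The integral of the last term against $|f(b)|\dd\nu(b)$ has the form \eqref{eq:sum}, with the function $f_1(a):=\int_{|x_b-x_a|\leq\ell}|f(b)|w(x_a-x_b)^2\dd\nu(b)$. Since $\nu(f_1)\lesssim\eps^2\ell\,\nu(|f|)$ and $\sup f_1\lesssim\eps^2\ell\sup|f|$, the claim follows.
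\end{proof}

\section{Linear and Quadratic Statistics}\label{sec:stat}

We now use Eq.~\eqref{eq:master} to compute low moments of the statistics $\xi(f)$, and to bound statistics that are quadratic in the configuration.

\begin{defi}
Let $f$ satisfy $|f|\lesssim w(\cdot-y)$ for some $y\in\T$. We call $f$ and $\xi(f)$ \emph{screened} if $|\widetilde f|\lesssim w_\eps(\cdot-y)$. We call them \emph{regular} if $\xi(f)\in\cS_1$ and $\E\,\xi(f)=O(\eps)$.
\end{defi}

The potential $\Phi(y)$ is screened, because $\widetilde{qv}=qY$. So is every $f$ with $|f|\lesssim w_\eps(\cdot-y)$, because $\eps^2Y*w_\eps\lesssim w_\eps$.

\begin{lem}\label{lem:lin}
Screened statistics are regular, and $\E e^{\pm W(a)}=1+O(\eps)$. If $\xi_1=\xi(f_1)$ is screened and $\xi_2=\xi(f_2)$, $\xi_3=\xi(f_3)$ are regular, then
\begin{align}
\E[\xi_1\xi_2]&=\nu(\widetilde f_1f_2)+O(\eps^2),\label{eq:two}\\
\E[\xi_1\xi_2\xi_3]&=\nu(\widetilde f_1f_2f_3)+O(\eps^2).\label{eq:three}
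\end{align}
\end{lem}

\begin{proof}
Let $p\geq4$ be even. We multiply Eq.~\eqref{eq:master} by $\xi(f)^{p-1}$ and use Eqs.~\eqref{eq:ibp} and \eqref{eq:fr}, together with $\cD_a\xi(f)=f(a)$. By H\"older's inequality, this gives for any bounded $f$
\begin{align}\label{eq:Lp}
\|\xi(f)\|_p\lesssim\nu(|\widetilde ff|)^{1/2}+\nu(|\widetilde f||f|^{p-1})^{1/p}+\eps\,\nu(|\widetilde f|)+\eps^{3/2}\sup|\widetilde f| .
\end{align}
For screened $f$ the right side is $O(\eps^{2/p})$ by Eq.~\eqref{eq:int}, hence $\xi(f)\in\cS_1$. Moreover $\E\,\xi(f)=\nu(\widetilde f\,\E r)=O(\eps)$, since $r\in\cS_2$. Applying this to $\Phi$ and using Eq.~\eqref{eq:taylor}, we get $\E e^{\pm W}=1+O(\eps)$.

Next we prove Eq.~\eqref{eq:three}. By Eqs.~\eqref{eq:master} and \eqref{eq:ibp},
\[
\E[\xi_1\xi_2\xi_3]=\int\widetilde f_1(a)\Big(\E\big[e^{-W(a)}\big(f_2(a)f_3(a)+f_2(a)\xi_3+f_3(a)\xi_2\big)\big]+\E[r(a)\xi_2\xi_3]\Big)\dd\nu(a).
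\]
For $j=2,3$ we have $\E[e^{-W}\xi_j]=O(\eps)$ and $\nu(|\widetilde f_1f_j|)\lesssim\eps$. Since $r\xi_2\xi_3\in\cS_4$, Eq.~\eqref{eq:three} follows.

In the same way, $\E[\xi_1\xi_2]=\nu(\widetilde f_1f_2)+\int\widetilde f_1(a)\E[r(a)\xi_2]\dd\nu(a)+O(\eps^2)$. By Eqs.~\eqref{eq:taylor} and \eqref{eq:three},
\[
|\E[r(a)\xi_2]|\lesssim|\E[\Phi(x_a)^2\xi_2]|+\eps^2\lesssim\int(w_\eps w)(x_a-x_b)|f_2(b)|\dd\nu(b)+\eps^2.
\]
We integrate this against $|\widetilde f_1(a)|\dd\nu(a)$, first at fixed $x_a-x_b$. Each of the two integrations yields a factor $\eps$ by Eq.~\eqref{eq:int}, which proves Eq.~\eqref{eq:two}.
\end{proof}

Since $n_\alpha=z_\alpha\E e^{-W(0,\alpha)}$ and $\E\Phi=4\pi L^2\sum_\alpha n_\alpha q_\alpha$, Lemma \ref{lem:lin} contains the statements about the densities in Theorem \ref{thm:main}.

We also need a bound on density fluctuations beyond the Debye length. Fix a smooth radial function $0\leq\widehat\chi\leq1$ that equals one for $|k|\leq1$ and vanishes for $|k|\geq2$, and define $\chi_s$ on $\T$ by $\widehat{\chi_s}(k):=\widehat\chi(sk)$. Let $s_*$ be a number of the form $2^j/\eps$ with $\eps^{-4/3}\leq s_*<2\eps^{-4/3}$, and let $\mu_\alpha$ be the counting measure of the ions of species $\alpha$ minus $z_\alpha\dd x$.

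\begin{lem}\label{lem:smooth}
For $(4\eps)^{-1}\leq s\leq s_*$ we have $\|\chi_s*\mu_\alpha(x)\|_4\lesssim\eps s^{-3/2}$.
\end{lem}

\begin{proof}
The random variable in question is $\xi(f)$ for a function with $|f|+|\widetilde f|\lesssim s^{-3}$ and $\nu(|\widetilde f|)\lesssim\eps^2$. Eq.~\eqref{eq:Lp} bounds its norm by a multiple of $\eps s^{-3/2}+(\eps^2s^{-9})^{1/4}+\eps^3+\eps^{3/2}s^{-3}$. In the given range of $s$, the first term dominates.
\end{proof}

For small kernels a cruder estimate is convenient. Writing $\xi(f)=\delta(f)+\nu(f(e^{-W}-1))$, and using Eq.~\eqref{eq:ibp} and $\|e^{-W}-1\|_2\lesssim\sqrt\eps$, we find
\begin{align}\label{eq:crude}
\|\xi(f)\|_2\lesssim\nu(f^2)^{1/2}+\sqrt\eps\,\nu(|f|).
\end{align}

\begin{lem}\label{lem:quad}
Let $K(a,b)$ satisfy $K(a,a)=0$ and $|K(a,b)|\lesssim w_\eps(x_a)w(x_a-x_b)$. Assume that $g(a):=\xi(K(a,\cdot))$ satisfies $g(a)/w_\eps(x_a)\in\cS_1$, and let $X:=\sum_{a\in\omega}g(a)-\nu(g)$. Then $\E[\Theta X^2]\lesssim\eps^2$, both for $\Theta=1$ and for $\Theta=e^{-W(0,\alpha)}$.
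\end{lem}

\begin{proof}
We have $X=\delta(g)+\nu(g(e^{-W}-1))$, where the last term belongs to $\cS_2$. Furthermore $\cD_aX=g(a)+\xi(K(\cdot,a))$, and therefore
\[
|\cD_a(\Theta X)|\lesssim\Theta\big(|g(a)|+|\xi(K(\cdot,a))|+w(x_a)|X|\big).
\]
By Eqs.~\eqref{eq:crude} and \eqref{eq:int}, $\|\xi(K(\cdot,a))\|_2\lesssim\eps\,w(x_a)^{1/2}$. Let $y^2:=\E[\Theta X^2]$. We apply Eq.~\eqref{eq:ibp} and H\"older's inequality, attaching the exponential factors to $g(a)$, which satisfies $\|g(a)\|_4\lesssim\sqrt\eps\,w_\eps(x_a)$. This gives
\[
y^2\lesssim\sqrt\eps\,\nu\Big(w_\eps\big(\sqrt\eps\,w_\eps+\eps\sqrt w+wy\big)\Big)+\eps y\lesssim\eps^2+\eps y,
\]
where we used $\nu(w_\eps\sqrt w)^2\leq\nu(w_\eps)\nu(w_\eps w)\lesssim\eps$.
\end{proof}

\section{Construction of a Corrector and a Flow}\label{sec:flow}

In this section we fix a coordinate vector $e$ and construct the function $G$ and the flow $J$. Until the last step of Section \ref{sec:proof}, the matrix $\sC$ is formed with the activities instead of the densities, that is, with $t_\alpha:=4\pi z_\alpha q_\alpha^2/\eps^2$. It is self-adjoint for the scalar product with weights $t_\alpha D_\alpha$. The quadratic forms of $\sC$ and $1-\sC$ are
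\[
\frac12\sum_{\alpha,\beta}t_\alpha t_\beta\frac{D_\alpha D_\beta(f_\alpha+f_\beta)^2}{D_\alpha+D_\beta}\qquad\text{and}\qquad\frac12\sum_{\alpha,\beta}t_\alpha t_\beta\frac{(D_\alpha f_\alpha-D_\beta f_\beta)^2}{D_\alpha+D_\beta},
\]
so its spectrum lies in $[\min_\alpha t_\alpha,1]$. With $P(k)$ the symbol of $P$ and $\psi(k):=(P(k)+\eps^2\sC)^{-1}q$, we define
\begin{align}\label{eq:kernels}
\widehat\varphi_{\alpha\beta}:=4\pi Q_{\alpha\beta}\frac{D_\alpha\psi_\alpha-D_\beta\psi_\beta}{D_\alpha+D_\beta},\qquad\widehat\vartheta_{\alpha\beta}:=-4\pi Q_{\alpha\beta}\frac{D_\alpha D_\beta(\psi_\alpha+\psi_\beta)}{D_\alpha+D_\beta}.
\end{align}
Both kernels are even in $x$. The first is antisymmetric in $\alpha,\beta$ and the second is symmetric. Diagonalizing $\sC$ shows that they are linear combinations, with bounded coefficients, of functions $Y_m$ with $m\asymp\eps$. In particular they are bounded by $Cw_\eps$. For $\varphi_{\alpha\beta}$ the coefficients add up to $Q_{\alpha\beta}d_{\alpha\beta}$.

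We write $\varphi_\alpha(b):=\varphi_{\alpha\beta}(x_b)$ for $b=(x_b,\beta)$, and similarly for other kernels. By Eq.~\eqref{eq:C},
\begin{align}\label{eq:qphi}
\widehat{\langle q\varphi_\alpha\rangle}=\eps^2q_\alpha[(1-\sC)\psi]_\alpha=q_\alpha\big((P(k)+\eps^2)\psi_\alpha-q_\alpha\big).
\end{align}
Hence the function $f_\alpha:=D_\alpha(\varphi_\alpha-q_\alpha^2\,qv)$ has the property that $\widetilde f_\alpha(\cdot,\beta)$ has Fourier coefficients $D_\alpha(\widehat\varphi_{\alpha\beta}-4\pi Q_{\alpha\beta}\psi_\alpha)=\widehat\vartheta_{\alpha\beta}$. In other words,
\begin{align}\label{eq:EL}
\widetilde f_\alpha=\vartheta_\alpha .
\end{align}
The symmetry of $\widetilde f_\alpha(\cdot,\beta)$ in $\alpha$ and $\beta$ is the Onsager--Fuoss equation for $\varphi$.

Let $\mathbb Q$ be the Fourier multiplier $k\otimes k/|k|^2$, set to zero at $k=0$. Let $\mathbb P:=1-\mathbb Q$, and let $\mathbb P_0$ be $\mathbb P$ with the zero mode removed. These operators are bounded on $L^p(\T)$ for $1<p<\infty$, uniformly in $L$ by scaling \cite[Ch.~VII]{SW}. For a stationary random field, $\E|Z(0)|^p$ equals the expected spatial average of $|Z|^p$. Therefore $\mathbb Q$, $\mathbb P$ and $\mathbb P_0$ preserve the classes $\cS_1$ and $\cS_2$ of stationary fields.

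\begin{defi}
Let $h_{\alpha\beta}$ be the odd function with $\nabla h_{\alpha\beta}=\mathbb Q\big((\varphi_{\alpha\beta}-\chi_{s_*}*\varphi_{\alpha\beta})e\big)$, and let
\[
G:=\frac12\sum_{a\neq b}h_{\alpha\beta}(x_a-x_b),
\]
where $\alpha$ and $\beta$ are the species of $a$ and $b$. We define the stationary fields
\begin{align*}
\zeta_\alpha(x)&:=\xi(\varphi_\alpha(\cdot-x)),&\Upsilon_\alpha(x)&:=\delta\big(e^W\vartheta_\alpha(\cdot-x)\big),\\
A_\alpha&:=\mathbb Q\big((\zeta_\alpha-\chi_{s_*}*\zeta_\alpha)e\big),&B&:=\tau\,\mathbb P_0(\Phi e).
\end{align*}
Finally, for $a=(x_a,\alpha)\in\omega$ we set
\begin{align}\label{eq:J}
J_a:=e^{W(a)}\Big(D_\alpha q_\alpha e+B-D_\alpha q_\alpha^2\,\mathbb P(\Phi e)+\mathbb Q(\Upsilon_\alpha e)\Big)(x_a),
\end{align}
where the right side is evaluated in the configuration $\omega\setminus a$.
\end{defi}

We have $\nabla_aG=A_\alpha(x_a)$. Since $h_{\alpha\alpha}=0$, it does not matter here whether $a$ is removed from $\omega$. The field $B(x)=\sum_b\cO(x-x_b)q_be$ is the solvent velocity caused by the external force. The components of $A_\alpha(x)$ and $B(x)$ are regular statistics: they have mean zero, they belong to $\cS_1$, and their kernels are bounded by $Cw(\cdot-x)$ by Lemma \ref{lem:CZ}.

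\begin{lem}\label{lem:div}
For fixed particle numbers and any $C^1$ function $G'$ of the positions, we have $\int e^{-H}\langle J,\nabla G'\rangle=0$.
\end{lem}

\begin{proof}
The product $e^{-H(\omega)}e^{W(a,\omega\setminus a)}=e^{-H(\omega\setminus a)}$ does not depend on $x_a$. The first three terms in Eq.~\eqref{eq:J} are divergence free in $x_a$, so they do not contribute. The last term contributes to $e^{-H}J_a$ the sum
\[
\sum_{b\neq a}e^{-H(\omega\setminus\{a,b\})}\,\mathbb Q(\vartheta_{\alpha\beta}e)(x_a-x_b).
\]
The divergence in $x_a$ of a single summand is $e^{-H(\omega\setminus\{a,b\})}(e\cdot\nabla\vartheta_{\alpha\beta})(x_a-x_b)$. It changes sign when $a$ and $b$ are exchanged, since $\vartheta_{\alpha\beta}=\vartheta_{\beta\alpha}$ is even. The sum over $a$ therefore vanishes.
\end{proof}

It remains to compare the flow with its linearization. We denote by $J_\alpha$ the right side of Eq.~\eqref{eq:J} for an additional ion $a=(0,\alpha)$, evaluated in the configuration $\omega$. Fields without an argument are taken at the origin.

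\begin{lem}\label{lem:res}
We have $J_\alpha-D_\alpha(q_\alpha e+A_\alpha)-B\in\cS_2$.
\end{lem}

\begin{proof}
We first show that
\begin{align}\label{eq:Ups}
\Upsilon_\alpha-\xi(f_\alpha)\in\cS_2 .
\end{align}
For the integrand $e^W\vartheta_\alpha$, Eq.~\eqref{eq:ibp} reads $\E[\Upsilon_\alpha F]=\int\vartheta_\alpha(a)\E[\cD_aF]\dd\nu(a)$. By Eqs.~\eqref{eq:sum} and \eqref{eq:int},
\[
\cD_a\Upsilon_\alpha=\vartheta_\alpha(a)e^{W(a)}+\sum_{b\in\omega}\vartheta_\alpha(b)e^{W(b,\omega\setminus b)}\big(e^{V(a,b)}-1\big)=O_*(w(x_a)).
\]
For even $p\geq4$, the choice $F=\Upsilon_\alpha^{p-1}$ gives $\|\Upsilon_\alpha\|_p^p\lesssim\eps\|\Upsilon_\alpha\|_p^{p-2}+\eps^2$. Thus $\Upsilon_\alpha\in\cS_1$. The choice $F=\Upsilon_\alpha$ and Eq.~\eqref{eq:GNZ} give
\[
\E\Upsilon_\alpha^2=\nu\big(\vartheta_\alpha^2\,\E e^W\big)+\iint\vartheta_\alpha(a)\vartheta_\alpha(b)\big(e^{V(a,b)}-1\big)\dd\nu(a)\dd\nu(b).
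\]
Here $e^{V(a,b)}-1=q_aq_bv(x_a-x_b)+O(w(x_a-x_b)^2)$, and by scaling
\[
\iint w_\eps(x_a)w_\eps(x_b)w(x_a-x_b)^2\dd\nu(a)\dd\nu(b)\lesssim\eps^2 .
\]
Since $f_\alpha=\vartheta_\alpha+q\,v*\langle q\vartheta_\alpha\rangle$ by Eq.~\eqref{eq:EL}, we conclude that $\E\Upsilon_\alpha^2=\nu(\vartheta_\alpha f_\alpha)+O(\eps^2)$. We also have $\E[\Upsilon_\alpha\xi(f_\alpha)]=\nu(\vartheta_\alpha f_\alpha)$, and $\E\,\xi(f_\alpha)^2=\nu(\vartheta_\alpha f_\alpha)+O(\eps^2)$ by Eq.~\eqref{eq:two}. Hence $\|\Upsilon_\alpha-\xi(f_\alpha)\|_2\lesssim\eps$, which proves Eq.~\eqref{eq:Ups}.

The three random terms in the bracket in Eq.~\eqref{eq:J} belong to $\cS_1$. Expanding $e^W$ with Corollary \ref{cor:S}, and using $\xi(f_\alpha)=D_\alpha(\zeta_\alpha-q_\alpha^2\Phi)$, we obtain modulo $\cS_2$
\[
J_\alpha\equiv D_\alpha q_\alpha e+B+\mathbb Q\big((D_\alpha q_\alpha^2\Phi+\Upsilon_\alpha)e\big)\equiv D_\alpha q_\alpha e+B+D_\alpha\mathbb Q(\zeta_\alpha e).
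\]
Finally, $\chi_{s_*}*\zeta_\alpha=\sum_\beta\varphi_{\alpha\beta}*\chi_{s_*}*\mu_\beta$ belongs to $\cS_1$. By Lemma \ref{lem:smooth} and $\int|\varphi_{\alpha\beta}|\lesssim\eps^{-2}$,
\begin{align}\label{eq:low}
\|\chi_{s_*}*\zeta_\alpha\|_2\lesssim\eps^{-1}s_*^{-3/2}\leq\eps .
\end{align}
Therefore $\mathbb Q(\zeta_\alpha e)-A_\alpha\in\cS_2$.
\end{proof}

\section{The Solvent Flow Generated by the Relaxation Forces}\label{sec:hydro}

The flow $J$ does not contain the solvent velocity produced by the forces $\nabla_aG$. We show in this section that this velocity is small, and we compute its contribution to Eq.~\eqref{eq:var}. We split $\cO=\cO_1+\cO_2$ with $\cO_2:=\chi_{1/\eps}*\cO$. Both parts are divergence free and positive semi-definite, and by Lemma \ref{lem:CZ} we have $|\cO_1|\lesssim w_\eps$ and $|\cO_2|\lesssim\eps$.

Let us begin with $\cO_1$. If an ion $a=(0,\alpha)$ is added to $\omega$, then $\sum_{b\in\omega}\cO_1(x_b)\nabla_bG(\omega\cup a)=B'(0)+B''_\alpha$, where
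\[
B'(x):=\sum_{b=(x_b,\beta)\in\omega}\cO_1(x-x_b)A_\beta(x_b),\qquad B''_\alpha:=-\xi(\cO_1\nabla h_\alpha).
\]
Here we used $h_{\beta\alpha}=-h_{\alpha\beta}$, and the fact that the integral of $\cO_1$ against a gradient vanishes.

\begin{lem}\label{lem:near}
With $W=W(0,\alpha)$ we have $\E[e^{-W}|B'+B''_\alpha|^2]\lesssim\eps^2$ and
\[
\E\big[e^{-W}A_\alpha\cdot(B'+B''_\alpha)\big]=-\nu\big(\nabla h_\alpha\cdot\cO_1\nabla h_\alpha\big)+O(\eps^2).
\]
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:quad} to the components of $K(b,c):=\cO_1(x_b)\nabla h_{\beta\gamma}(x_b-x_c)$, where $\beta$ and $\gamma$ are the species of $b$ and $c$. Then $g(b)=\cO_1(x_b)A_\beta(x_b)$ and $\nu(g)=0$, and we obtain $\E[(1+e^{-W})|B'|^2]\lesssim\eps^2$. The kernel $f:=-\cO_1\nabla h_\alpha$ satisfies $|f|\lesssim w_\eps w$. It is therefore screened, and Eq.~\eqref{eq:crude} gives $B''_\alpha\in\cS_2$. This proves the first claim.

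Since $(e^{-W}-1)A_\alpha\in\cS_2$, we may drop the factor $e^{-W}$ in the second claim. We have $\E[A_\alpha\cdot B']=0$ by stationarity, because $A_\alpha$ is a gradient and $B'$ is divergence free. By Eq.~\eqref{eq:two}, $\E[A_\alpha\cdot B''_\alpha]=\nu(\widetilde f\cdot\nabla h_\alpha)+O(\eps^2)$. Finally, $\widetilde f$ can be replaced by $f$, since
\[
\nu(|\widetilde f-f|\,w)\lesssim\nu(|f|)\,\sup_y\nu\big(Y(\cdot-y)w\big)\lesssim\eps^2 .\qedhere
\]
\end{proof}

The kernel $\cO_2$ is not integrable uniformly in $L$, and our estimates give no decay of correlations. We use instead that the forces $\nabla_aG$ obey Newton's third law, so that the force density is the divergence of a stress, as in \cite{IK}. Let $\mathsf O_2$ be the matrix with blocks $\cO_2(x_a-x_b)$, including the diagonal ones.

\begin{lem}\label{lem:far}
We have $\mathcal I:=L^{-3}\,\E\langle\nabla G,\mathsf O_2\nabla G\rangle\lesssim\eps^4$.
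\end{lem}

\begin{proof}
The field $\mathsf v(x):=\sum_a\cO_2(x-x_a)\nabla_aG$ is stationary and divergence free, with frequencies $|k|\leq2\eps$. Since $|k|^2\widehat v(k)\leq4\pi$, it satisfies $\|\nabla\mathsf v\|_2^2\leq4\pi\tau\mathcal I$. As $\int\mathsf v\cdot A_\alpha\dd x=0$, we have $\mathcal I=\mathcal B(\mathsf v,h)$, where
\begin{align*}
\mathcal B(\mathsf v,h)&:=L^{-3}\,\E\sum_{\alpha,\beta}\iint\mathsf v(x)\cdot\nabla h_{\alpha\beta}(x-y)\dd\mu_\alpha(x)\dd\mu_\beta(y)\\
&\phantom{:}=\frac{1}{2L^3}\,\E\sum_{\alpha,\beta}\iint\big(\mathsf v(x)-\mathsf v(y)\big)\cdot\nabla h_{\alpha\beta}(x-y)\dd\mu_\alpha(x)\dd\mu_\beta(y).
\end{align*}
It therefore suffices to show that $|\mathcal B(\mathsf v,h)|\lesssim\eps^2\|\nabla\mathsf v\|_2$. We decompose $h=h^0+\sum_sh^s$ according to
\[
1-\widehat{\chi_{s_*}}=(1-\widehat{\chi_{1/\eps}})+\sum_s(\widehat{\chi_s}-\widehat{\chi_{2s}}),
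\]
where $s$ runs over the numbers $2^j/\eps<s_*$ with $j\geq0$. By Lemma \ref{lem:CZ},
\[
|x||\nabla h^0(x)|\lesssim(1+\eps|x|)^{-20},\qquad|\nabla h^s(x)|\lesssim\eps^{-2}s^{-3}(1+|x|/s)^{-10}.
\]

For $h^0$ we use the second expression for $\mathcal B$. We write $\mathsf v(x)-\mathsf v(y)$ as the integral of $\nabla\mathsf v=\chi_{1/(2\eps)}*\nabla\mathsf v$ along a shortest segment from $y$ to $x$. By stationarity, $\mathcal B(\mathsf v,h^0)$ then equals the expected scalar product of $\nabla\mathsf v(0)$ with the statistic $X$ of Lemma \ref{lem:quad} for the matrix kernel
\[
K\big((x,\alpha),(y,\beta)\big):=\frac12\nabla h^0_{\alpha\beta}(x-y)\otimes(x-y)\int_0^1\chi_{1/(2\eps)}\big(y+t(x-y)\big)\dd t .
\]
This kernel satisfies
\[
|K|\lesssim\eps^3(1+\eps|x|)^{-10}(1+\eps|x-y|)^{-10}\leq\eps\,w_\eps(x)\,w_\eps(x-y).
\]
By Lemma \ref{lem:lin}, the assumptions of Lemma \ref{lem:quad} hold for $K/\eps$. Hence $\|X\|_2\lesssim\eps^2$, as required.

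For $h^s$ we write $\mathsf v=\chi_s*\mathsf v+\mathsf v'$, with $\|\mathsf v'\|_2\leq s\|\nabla\mathsf v\|_2$. By the Fourier supports, in the first expression for $\mathcal B(\mathsf v',h^s)$ we can replace $\mu_\alpha$ by $\chi_{1/(4\eps)}*\mu_\alpha$ and $\mu_\beta$ by $\chi_{s/4}*\mu_\beta$. Lemma \ref{lem:smooth} then gives
\[
|\mathcal B(\mathsf v',h^s)|\lesssim s\|\nabla\mathsf v\|_2\cdot\eps^{-2}\cdot\eps^{5/2}\cdot\eps s^{-3/2}=\eps^{3/2}s^{-1/2}\|\nabla\mathsf v\|_2 .
\]
In $\mathcal B(\chi_s*\mathsf v,h^s)$ both measures can be convolved with $\chi_{s/4}$. We symmetrize afterwards and use $\|\mathsf v(x)-\mathsf v(y)\|_2\leq|x-y|\|\nabla\mathsf v\|_2$, which gives
\[
|\mathcal B(\chi_s*\mathsf v,h^s)|\lesssim\eps^{-2}s\,\|\nabla\mathsf v\|_2\,(\eps s^{-3/2})^2=s^{-2}\|\nabla\mathsf v\|_2 .
\]
The sum of these bounds over $s\geq1/\eps$ is $O(\eps^2\|\nabla\mathsf v\|_2)$.
\end{proof}

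\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that $G$ attains the infimum in Eq.~\eqref{eq:var} up to an error of order $\eps^4L^3$, and then evaluate its energy. Let $F:=qe+\nabla G$.

\begin{lem}\label{lem:gap}
We have $\sigma=\frac13\sum_eL^{-3}\,\E\langle F,MF\rangle+O(\eps^4)$.
\end{lem}

\begin{proof}
For any $G'$, Lemma \ref{lem:div} allows us to subtract $J$ from $MF$ in the cross term of $\langle F+\nabla G',M(F+\nabla G')\rangle$. Completing the square, we see that the infimum in Eq.~\eqref{eq:var} lies between $\E\langle F,MF\rangle$ and
\[
\E\langle F,MF\rangle-\E\big\langle MF-J,M^{-1}(MF-J)\big\rangle .
\]
We write $MF-J=R+\mathsf O_2\nabla G$. For an ion $(0,\alpha)$ added to $\omega$, the corresponding component of $R$ is
\[
D_\alpha(q_\alpha e+A_\alpha)+B-J_\alpha+B'+B''_\alpha-\cO_2(0)A_\alpha .
\]
By Eq.~\eqref{eq:GNZ} and Lemmas \ref{lem:res} and \ref{lem:near}, we have $\E\langle R,R\rangle\lesssim\eps^4L^3$.

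The matrix $M$ is the sum of the diagonal matrix with entries $D_a-\cO(0)$ and the matrix with blocks $\cO(x_a-x_b)$, and the latter dominates $\mathsf O_2\geq0$. By cubic symmetry and Lemma \ref{lem:Y},
\[
\cO(0)=\tfrac23\tau\big(v(0)-4\pi/L\big)=(6\pi\eta)^{-1}+O(\eps^2).
\]
Hence $M\gtrsim1$ and $M\geq\mathsf O_2$. The second inequality implies $\mathsf O_2M^{-1}\mathsf O_2\leq\mathsf O_2$, and the claim follows from Lemma \ref{lem:far}.
\end{proof}

In the rest of this section $W=W(0,\alpha)$. By Eq.~\eqref{eq:GNZ}, the symmetry of $M$ and Lemma \ref{lem:far},
\begin{align*}
L^{-3}\E\langle F,MF\rangle=\sum_\alpha z_\alpha\E\Big[e^{-W}\Big(&D_\alpha|q_\alpha e+A_\alpha|^2+(q_\alpha e+2A_\alpha)\cdot B\\
&+A_\alpha\cdot(B'+B''_\alpha)\Big)\Big]+O(\eps^4).
\end{align*}
We expand $e^{-W}$ with Eq.~\eqref{eq:taylor} and discard all terms in $\cS_4$. We also use $z_\alpha\E e^{-W}=n_\alpha$, Lemma \ref{lem:near}, and the fact that $A_\alpha$, $B$ and $A_\alpha\cdot B$ have mean zero. For the last of these, note again that $A_\alpha$ is a gradient and $B$ is divergence free. The result is
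\begin{align}\label{eq:expand}
L^{-3}\E\langle F,MF\rangle=\sigma_0+\sum_\alpha z_\alpha\big(T^{(2)}_\alpha+T^{(3)}_\alpha\big)+O(\eps^4),
\end{align}
with
\begin{align*}
T^{(2)}_\alpha&:=D_\alpha\E|A_\alpha|^2-2D_\alpha q_\alpha^2\,\E[\Phi\,e\cdot A_\alpha]-q_\alpha^2\,\E[\Phi\,e\cdot B],\\
T^{(3)}_\alpha&:=D_\alpha q_\alpha^3\,\E[\Phi^2e\cdot A_\alpha]-D_\alpha q_\alpha\E[\Phi|A_\alpha|^2]+\tfrac12q_\alpha^3\,\E[\Phi^2e\cdot B]\\
&\qquad-2q_\alpha\E[\Phi\,A_\alpha\cdot B]-\nu(\nabla h_\alpha\cdot\cO_1\nabla h_\alpha).
\end{align*}

Let us start with the quadratic terms. Put $\zeta_\alpha^*:=\zeta_\alpha-\chi_{s_*}*\zeta_\alpha$, and let $\overline\Phi$ be the spatial average of $\Phi$. Summing over the three directions, we have
\[
\sum_e\E|A_\alpha|^2=\E(\zeta^*_\alpha)^2,\qquad\sum_ee\cdot A_\alpha=\zeta_\alpha^*,\qquad\sum_ee\cdot B=2\tau(\Phi-\overline\Phi).
\]
The statistics $\chi_{s_*}*\zeta_\alpha$ and $\overline\Phi$ are regular, being averages of regular ones with kernels still bounded by $Cw$. Their kernels are bounded by $C\eps^{-2}s_*^{-3}$ and $C/L$, respectively, hence by $C\eps^2$. By Eqs.~\eqref{eq:two} and \eqref{eq:low}, they can be dropped at the cost of an error $O(\eps^2)$. Therefore
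\begin{align}\label{eq:T2}
\sum_eT^{(2)}_\alpha=\E[\xi(f_\alpha)\zeta_\alpha]-D_\alpha q_\alpha^2\,\E[\Phi\zeta_\alpha]-2\tau q_\alpha^2\,\E\Phi^2+O(\eps^2).
\end{align}
By Eqs.~\eqref{eq:two} and \eqref{eq:EL}, the first term equals $\nu(\vartheta_\alpha\varphi_\alpha)+O(\eps^2)$. It drops out of Eq.~\eqref{eq:expand}, since $\sum_\alpha z_\alpha\nu(\vartheta_\alpha\varphi_\alpha)=0$ by the symmetry of $\vartheta$ and the antisymmetry of $\varphi$. For the other two terms we use Eqs.~\eqref{eq:two} and \eqref{eq:qphi}, the resolvent identity and Lemma \ref{lem:Y}. Up to errors $O(\eps^2)$, they give
\begin{align*}
\E\Phi^2&\approx\nu(q^2Yv)=v(0)-Y(0)\approx\eps,\\
\E[\Phi\zeta_\alpha]&\approx\nu(qY\varphi_\alpha)=q_\alpha\big[\big(Y_{\eps\sqrt\sC}(0)-Y(0)\big)q\big]_\alpha\approx\eps\,q_\alpha\big[(1-\sqrt\sC)q\big]_\alpha .
\end{align*}
Consequently
\begin{align}\label{eq:first}
\frac13\sum_e\sum_\alpha z_\alpha T^{(2)}_\alpha=-\eps\sum_\alpha z_\alpha q_\alpha^2\Big(\frac{D_\alpha q_\alpha}{3}\big[(1-\sqrt\sC)q\big]_\alpha+\frac{2\tau}3\Big)+O(\eps^4).
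\end{align}

We come to the cubic terms. The kernels of $\Phi$, $A_\alpha$ and $B$ are $qv$, $\nabla h_\alpha$ and $q\,\cO e$. By Eq.~\eqref{eq:three} with $\xi_1=\Phi$, each term of $T^{(3)}_\alpha$ is, up to $O(\eps^2)$, the $\nu$-integral of a product of three kernels. One of them is $Y$ or $\cO_1$, hence bounded by $Cw_\eps$, and the other two are bounded by $Cw$. The regions $|x|\leq1$ and $|x|\geq1/\eps$ therefore contribute $O(\eps^2)$. In between, with $\Pi:=x\otimes x/|x|^2$, Lemmas \ref{lem:Y} and \ref{lem:CZ} give
\[
Y,\,v\approx\frac1{|x|},\qquad\cO,\,\cO_1\approx\frac{\tau(1+\Pi)}{2|x|},\qquad\nabla h_{\alpha\beta}\approx Q_{\alpha\beta}d_{\alpha\beta}\frac{(1-\Pi)e}{2|x|}.
\]
The errors are $O(\eps+|x|^{-2})$ and again contribute $O(\eps^2)$. The angular average of $\Pi$ is $\frac13$, and $(1-\Pi)(1+\Pi)=1-\Pi$. Abbreviating $Q=Q_{\alpha\beta}$ and $d=d_{\alpha\beta}$, and keeping the five terms in their order, we obtain
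\begin{align*}
T^{(3)}_\alpha=4\pi\log\frac1\eps\,\sum_\beta z_\beta\Big(&\frac{D_\alpha q_\alpha Q^3d}3-\frac{D_\alpha Q^3d^2}6+\frac{\tau Q^3}3\\
&-\frac{\tau q_\beta Q^2d}3-\frac{\tau Q^2d^2}{12}\Big)+O(\eps^2).
\end{align*}
We multiply by $z_\alpha$, sum over $\alpha$ and symmetrize in $\alpha$ and $\beta$, using that $d$ is antisymmetric. This yields
\begin{align}\label{eq:second}
\sum_\alpha z_\alpha T^{(3)}_\alpha=\frac\pi3\log\frac1\eps\,\sum_{\alpha,\beta}z_\alpha z_\beta Q^2\Big((D_\alpha+D_\beta)Qd^2+\tau\big(4Q+2(q_\alpha-q_\beta)d-d^2\big)\Big)+O(\eps^4).
\end{align}

Finally, $n_\alpha=z_\alpha(1+O(\eps))$ and $\kappa=\eps(1+O(\eps))$. The matrix $\sqrt\sC$ depends smoothly on the weights $t_\alpha$, which stay away from zero. Replacing $z_\alpha$ by $n_\alpha$ and $\eps$ by $\kappa$ thus changes the right sides of Eqs.~\eqref{eq:first} and \eqref{eq:second} by $O(\eps^4)$, and turns their main terms into $-\sigma_1\kappa$ and $\sigma_2\log(1/\kappa)$. In view of Lemma \ref{lem:gap} and Eq.~\eqref{eq:expand}, this proves Theorem \ref{thm:main}. \qed

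\section{Exponential Moments}\label{sec:exp}

In this section we prove Proposition \ref{prop:exp}, using none of the results of Sections \ref{sec:conc}--\ref{sec:proof} apart from Eq.~\eqref{eq:GNZ}. Let $r_0\geq1$ exceed the range of the $u_{\alpha\beta}$, so that $U(a)\lesssim N_{r_0}(x_a)$. As in the Herbst argument, we control the logarithmic derivative of the Laplace transform. Tilting the Gibbs measure by $e^{\lambda\Phi(0)}$ or by $e^{\lambda N_{r_0}(0)}$ amounts to multiplying the activities by a function that is bounded from above and below in terms of $\lambda$. The derivatives of $\log\E e^{\lambda\Phi(0)}$ and $\log\E e^{\lambda N_{r_0}(0)}$ are expectations in these tilted measures. Proposition \ref{prop:exp} therefore follows from the next lemma by integration in $\lambda$.

\begin{lem}
Let $\E'$ refer to the Gibbs measure with position-dependent activities in $[\eps^2/K,K\eps^2]$, where $\eps\leq1$. Then $\E'[\Phi(0)^2+N_{r_0}(0)^2]\leq C_K$.
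\end{lem}

\begin{proof}
For $0<m\leq\delta\leq\frac12$, let $\rho$ be the periodization of $e^{-\delta|x|}$ and let $\theta:=(m^2-\Delta)^{-1}\rho$. The resolvent has a positive kernel, so $|\nabla\theta|\leq\delta\theta$. Restricting the convolution to distances at most $1/\delta$ shows that $\rho\leq C\delta^2\theta$ with a universal constant $C$. Since $\Delta\theta=m^2\theta-\rho$, it follows that $(\Delta\theta)^2/\theta\leq m^4\theta+C\delta^2\rho$.

We have $\Phi\in H^2(\T)$ and $P\Phi=4\pi\sum_aq_a\delta_{x_a}$. An integration by parts gives
\[
4\pi\sum_aq_a\theta(x_a)\Phi(x_a)\geq\int\Delta(\theta\Phi)\Delta\Phi+(1+L^{-2})\int\Big(\theta|\nabla\Phi|^2-\frac12\Delta\theta\,\Phi^2\Big).
\]
By the Cauchy--Schwarz inequality,
\[
\Delta(\theta\Phi)\Delta\Phi\geq\tfrac12\theta(\Delta\Phi)^2-4\delta^2\theta|\nabla\Phi|^2-\theta^{-1}(\Delta\theta)^2\Phi^2 .
\]
Fixing $\delta$ to be a small universal constant, we conclude that
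\begin{align}\label{eq:cacc}
4\pi\sum_aq_a\theta(x_a)\Phi(x_a)\geq\frac14\int\big(\theta(\Delta\Phi)^2+\rho\,\Phi^2\big)-2m^2\int\theta\,\Phi^2 .
\end{align}

Next we cover $\T$ by cubes so small that $u_{\alpha\alpha}(x-y)$ has a positive lower bound for $x,y$ in the same cube. Then $U(a,\omega\setminus a)+1$ is bounded from below by a multiple of the number of ions of the species of $a$ in its cube. Since $\theta$ varies slowly,
\begin{align}\label{eq:super}
\sum_a\theta(x_a)\big(U(a,\omega\setminus a)+1\big)\geq c\int\theta\,N_{r_0}^2
\end{align}
for some $c>0$.

Choose a constant $A\geq1+v(0)\max_\alpha q_\alpha^2$, and let $\Sigma:=\sum_a\theta(x_a)(W(a,\omega\setminus a)+A)$. Then $\Sigma$ dominates the sum of $\sum_aq_a\theta(x_a)\Phi(x_a)$ and the left side of Eq.~\eqref{eq:super}. For an upper bound we apply Eq.~\eqref{eq:GNZ}, which holds for $\E'$ with the modified activities. We use the inequality $(t+A)e^{-t}\leq C-t_-^2$, where $t_-$ is the negative part of $t$. Since both signs of charge occur,
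\[
\sum_\alpha W(x,\alpha)_-^2\gtrsim\Phi(x)^2-CN_{r_0}(x)^2 .
\]
Hence, for every $\gamma>0$ that is sufficiently small in terms of $K$,
\[
\E'\Sigma\leq C_K\,\eps^2\int\theta-\gamma\eps^2\,\E'\int\theta\,\big(\Phi^2-CN_{r_0}^2\big).
\]
We fix $\gamma\leq\delta^2$ with $C\gamma\leq c/2$ and take $m^2:=\gamma\eps^2$. The terms containing $\theta\Phi^2$ and $\theta N_{r_0}^2$ are then absorbed, and $\eps^2\int\theta=\gamma^{-1}\int\rho\leq C_K$. With Eqs.~\eqref{eq:cacc} and \eqref{eq:super}, we arrive at
\[
\E'\int\big(\theta(\Delta\Phi)^2+\rho\,\Phi^2+\theta N_{r_0}^2\big)\leq C_K .
\]
The weights $\theta$ and $\rho$ are bounded from below on the ball of radius $r_0+1$. The claim now follows from the interior estimate $\Phi(0)^2\lesssim\int_{|x|\leq1}(\Phi^2+(\Delta\Phi)^2)$ and from $N_{r_0}(0)^2\lesssim\int_{|x|\leq r_0+1}N_{r_0}^2$.
\end{proof}

\begin{appendices}
\section{Properties of the Kernels}\label{app}

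We collect here the bounds on $Y_m$ and on its images under $\mathbb Q$ and $\mathbb P_0$ that were used above. Throughout, $0\leq m\lesssim\eps$ and $L\geq\eps^{-2}$. Note that $v=Y_0$.

\begin{lem}\label{lem:Y}
We have $0<Y_m\lesssim w$ and $Y_m(0)=1-m+O(\eps^2)$. For $1\leq|x|\leq1/\eps$ we have $Y_m(x)=|x|^{-1}+O(\eps+|x|^{-2})$. If $m\asymp\eps$, then $Y_m\lesssim w(x)e^{-c\eps|x|}$ for some $c>0$, and $\int|\nabla Y_m|\lesssim\eps^{-1}$ and $\int|\Delta Y_m|\lesssim1$.
\end{lem}

\begin{proof}
We can factor $P+m^2=(m_1^2-\Delta)(m_2^2-\Delta)$, where $m_1=m+O(\eps^2)$, $m_1\gtrsim1/L$ and $m_2=1+O(\eps^2)$. Hence $Y_m$ is the periodization of
\[
\frac{e^{-m_1|x|}-e^{-m_2|x|}}{(m_2^2-m_1^2)\,|x|}.
\]
This function equals $(m_1+m_2)^{-1}$ at the origin, and the periodic images contribute $O(L^{-1}e^{-cm_1L})$. All claims can be read off from this formula.
\end{proof}

\begin{lem}\label{lem:CZ}
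Let $\phi$ be smooth and homogeneous of degree zero on $\mathbb R^3\setminus\{0\}$. Let $f$ have Fourier coefficients $4\pi\phi(k)/(P(k)+m^2)$ for $k\neq0$, and $\widehat f(0)=0$. Then, for every $j\geq0$ and $1/\eps\leq s\leq L$,
\[
|f|\lesssim w,\qquad|f-\chi_{1/\eps}*f|\lesssim w(x)(1+\eps|x|)^{-j},\qquad|\chi_s*f|\lesssim\min\{w,s^{-1}\}.
\]
If $m\asymp\eps$, then also $|(\chi_s-\chi_{2s})*f|\lesssim\eps^{-2}s^{-3}(1+|x|/s)^{-j}$. Finally, for $1\leq|x|\leq1/\eps$ we have $f(x)=f_0(x)+O(\eps+|x|^{-2})$, where $f_0$ is the inverse Fourier transform of $4\pi\phi(k)/|k|^2$ on $\mathbb R^3$. For $\phi(k)=k\otimes k/|k|^2$ it is given by $f_0=(1-\Pi)/(2|x|)$.
\end{lem}

\begin{proof}
Consider a symbol supported in $|k|\asymp1/s$ whose derivatives of order $i$ are $O(\beta s^i)$. Its kernel on $\mathbb R^3$ is $O(\beta s^{-3}(1+|x|/s)^{-j})$ for every $j$. By Poisson summation the same bound holds on $\T$ for $s\lesssim L$, and for $|x|\leq L/4$ the two kernels differ by $O(\beta s^{-3}(s/L)^j)$.

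We decompose the symbol of $f$ dyadically. Only scales $s\lesssim L$ occur, and we can take $\beta=\min\{s^4,s^2,m^{-2}\}$. Summing over the relevant scales gives the four bounds.

The scales $s\geq1/\eps$ contribute $O(\eps)$ to both $f$ and $f_0$. For $s\leq1/\eps$, the difference of the two symbols satisfies the above condition with $\beta=\eps^2s^4+\min\{1,s^2\}$. For $|x|\geq1$ these scales contribute $O(\eps+|x|^{-3})$ in total. The last formula follows from $f_0=\frac12\nabla\otimes\nabla|x|$.
\end{proof}
\end{appendices}

\begin{thebibliography}{99}
\bibitem{Av} Y.~Avni, R.~M.~Adar, D.~Andelman and H.~Orland, Conductivity of concentrated electrolytes, \emph{Phys. Rev. Lett.} \textbf{128} (2022), 098002.
\bibitem{BF} D.~C.~Brydges and P.~Federbush, Debye screening, \emph{Commun. Math. Phys.} \textbf{73} (1980), 197--246.
\bibitem{BK} Yu.~Budkov and N.~Kalikin, Conductivity of electrolyte solutions: Self-consistent Debye--H\"uckel--Onsager theory, arXiv:2611.27430.
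\bibitem{CO} M.-S.~Chen and L.~Onsager, The generalized conductance equation, \emph{J. Phys. Chem.} \textbf{81} (1977), 2017--2021.
\bibitem{DPD} G.~Da Prato and A.~Debussche, Strong solutions to the stochastic quantization equations, \emph{Ann. Probab.} \textbf{31} (2003), 1900--1916.
\bibitem{DH} P.~Debye and E.~H\"uckel, Zur Theorie der Elektrolyte. II, \emph{Phys. Z.} \textbf{24} (1923), 305--325.
\bibitem{DD} V.~D\'emery and D.~S.~Dean, The conductivity of strong electrolytes from stochastic density functional theory, \emph{J. Stat. Mech.} (2016), 023106.
\bibitem{Do} A.~Donev, A.~L.~Garcia, J.-P.~P\'eraud, A.~J.~Nonaka and J.~B.~Bell, Fluctuating hydrodynamics and Debye--H\"uckel--Onsager theory for electrolytes, arXiv:1808.07799.
\bibitem{EFKS} W.~Ebeling, R.~Feistel, G.~Kelbg and R.~S\"andig, Generalizations of Onsager's semiphenomenological theory of electrolytic conductance, \emph{J. Non-Equilib. Thermodyn.} \textbf{3} (1978), 11--28.
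\bibitem{FO} R.~M.~Fuoss and L.~Onsager, Conductance of unassociated electrolytes, \emph{J. Phys. Chem.} \textbf{61} (1957), 668--682.
\bibitem{Im} J.~Z.~Imbrie, Debye screening for jellium and other Coulomb systems, \emph{Commun. Math. Phys.} \textbf{87} (1983), 515--565.
\bibitem{IK} J.~H.~Irving and J.~G.~Kirkwood, The statistical mechanical theory of transport processes. IV, \emph{J. Chem. Phys.} \textbf{18} (1950), 817--829.
\bibitem{Ke} T.~Kennedy, Debye--H\"uckel theory for charge symmetric Coulomb systems, \emph{Commun. Math. Phys.} \textbf{92} (1983), 269--294.
\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla, \emph{Fluctuations in Markov Processes}, Springer, 2012.
\bibitem{LW} W.~H.~Lee and R.~J.~Wheaton, Conductance of symmetrical, unsymmetrical and mixed electrolytes, Parts 1 and 2, \emph{J. Chem. Soc., Faraday Trans. 2} \textbf{74} (1978), 743 and 1456.
\bibitem{MC} T.~J.~Murphy and E.~G.~D.~Cohen, Corrections to the Fuoss--Onsager theory of electrolytes, \emph{J. Chem. Phys.} \textbf{53} (1970), 2173--2186.
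\bibitem{NZ} X.~X.~Nguyen and H.~Zessin, Integral and differential characterizations of the Gibbs process, \emph{Math. Nachr.} \textbf{88} (1979), 105--115.
\bibitem{O} L.~Onsager, Zur Theorie der Elektrolyte. II, \emph{Phys. Z.} \textbf{28} (1927), 277--298.
\bibitem{OF} L.~Onsager and R.~M.~Fuoss, Irreversible processes in electrolytes, \emph{J. Phys. Chem.} \textbf{36} (1932), 2689--2778.
\bibitem{Os} H.~Osada, Positivity of the self-diffusion matrix of interacting Brownian particles with hard core, \emph{Probab. Theory Relat. Fields} \textbf{112} (1998), 53--90.
\bibitem{Pi} E.~Pitts, An extension of the theory of the conductivity and viscosity of electrolyte solutions, \emph{Proc. R. Soc. A} \textbf{217} (1953), 43--70.
\bibitem{Sp} H.~Spohn, Tracer diffusion in lattice gases, \emph{J. Stat. Phys.} \textbf{59} (1990), 1227--1239.
\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.
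\end{thebibliography}

\end{document}
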